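# Notes on the Massless Limits of Tensor and Spinor Fields of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon and the notoph are two massless limits of one massive spin-1 field, and they differ only in how the fields are normalized. We find all massless limits of the wave equations of a free massive particle. The particle may have any spin, bosonic or fermionic, of any symmetry type, in any dimension $d\ge4$. We allow any finite set of covariant fields and any dependence of their normalizations on the mass. The inequivalent limits correspond one-to-one to the patterns of maximal slope of a height function on an explicit grid. For each limit we compute the plane waves, the action of the little group and all invariant scalar products. Every non-empty subset of the helicities of the massive particle is the physical content of some limit. In four dimensions the Bargmann–Wigner equations of spin $s>0$ have exactly $3^{2s}$ massless limits, which we write as first-order systems. Of these, $3^{\lfloor s\rfloor}$ conserve parity. For spin 2 they include the graviton, the notivarg and three scalar–tensor systems.

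PACS: 03.65.Pm, 11.30.Cp, 04.50.-h

*Keywords:* Massless limit; Bargmann–Wigner equations; Notoph; Graviton

## 1. Introduction

Ogievetskiĭ and Polubarinov observed that a massive spin-1 particle can turn into a photon, of helicity $\pm1$, or into a *notoph*, of helicity 0 [1]. A spin-2 analogue of the notoph is known as the *notivarg* [2]. Dvoeglazov [3] obtained the photon and the notoph from a modified Bargmann–Wigner formalism [4], traced the difference to the normalization of the fields, and wrote down related equations for spin 2. He also asked whether differently normalized sets of equations are equivalent. This leads to three questions. How many massless limits does a given spin have? Which normalization gives which limit? Which helicities are physical in each?

Much is known about particular limits. Weinberg showed that a massless quantum field of type $(A,B)$ carries a single helicity [5]. The limit in which all helicities decouple has been obtained with Stueckelberg fields [6], with string-localized potentials [7], and recently by contraction of the Wigner representation [8]. The tower of all derivatives of a massive field, called the Weyl module, is described in Refs. [6,9,10]. Ponomarev and Vasiliev [10] note that its members can be rescaled, and they choose a scaling suited to the massless limit. To our knowledge, the set of all limits has not been determined before.

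Related ideas occur in other settings. Parameter-dependent changes of basis give indecomposable representations of contracted groups [9,11]. Algebraic families of representations have been classified for $SL(2,\mathbb R)$ [12]. The invariant lattices of a graduated order are the integer points of a polytope [13], and this suggested the form of our answer. The polytopes that we meet are Lipschitz polytopes [14].

Section 2 defines the limit, and Section 3 collects the properties of massive fields. The classification is derived in Section 4 and the particle content in Section 5. The last Sections treat the Bargmann–Wigner equations and the quantized fields. We consider free fields in flat space throughout.

## 2. The Spin-1 Example. Definition of the Limit.

If the vector and the antisymmetric tensor are normalized independently, the Proca equations read

$$\partial_aA_b-\partial_bA_a=\alpha F_{ab},\qquad \partial^aF_{ab}=-\beta A_b,\qquad \alpha\beta=m^2. \tag{1}$$

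They imply

$$\partial^aA_a=0,\qquad \partial^a\widetilde F_{ab}=0. \tag{2}$$

The limit $(\alpha,\beta)\to(1,0)$ gives the photon in the Lorenz gauge. The limit $(0,1)$ gives the notoph, with potential $\widetilde F$. The limit $(0,0)$ gives a Maxwell tensor and an independent gradient field. Equations (2) hold for every $m>0$, but they cannot both be recovered from (1) once $m=0$. A definition that does not depend on how the system is written must therefore keep all its consequences.

Fix a massive particle. A *multiplet* is a finite list of covariant fields $X_g$ which are linear in the free field of this particle. Each $X_g$ transforms under a fixed finite-dimensional irreducible representation of the Lorentz group. The dependence on $m$ is arbitrary, except that the fields do not all vanish at any $m$. Until Section 7, a field means its one-particle wave function.

Put $P=i\partial$. Let $\mathcal F$ be the space of formal linear differential expressions in the $X_g$ with constant coefficients. Let $I_m\subset\mathcal F$ consist of those which vanish at mass $m$. Thus $I_m$ is the set of all wave equations of the multiplet.

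Take a sequence $m\to0$. A *limit equation* is a coefficientwise limit of equations $q_m\in I_m$ of bounded order. We say that the *massless limit exists* along the sequence if no subsequence produces further limit equations. The set of limit equations is then denoted by $I_0$.

Two limits are *equivalent* if an invertible covariant differential substitution turns one into the other. That is, the spaces $\mathcal F/I_0$ are related by an isomorphism that commutes with $P$ and with the Lorentz group.

## 3. Covariant Fields of Arbitrary Spin. Gradient Relations.

Let $V$ be the complexified Minkowski space and $e$ the unit time vector. The spin states form an irreducible representation $S$ of $\mathrm{Spin}(d-1)$ with highest weight $\sigma$. Let $V_\mu$ be the Lorentz representation with highest weight $\mu=(\mu_1,\dots,\mu_r)$, where $r=\lfloor d/2\rfloor$. We give it the scalar product invariant under the compact form $\mathrm{Spin}(d)$, for which $e$ is a real unit vector.

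By the classical branching rule [15], $S$ occurs in $V_\mu$ at most once. It occurs exactly when all $\mu_i-\sigma_1$ are integers and

$$\begin{aligned}
&\mu_1\ge\sigma_1\ge\mu_2\ge\dots\ge\sigma_{r-1}\ge|\mu_r| &&(d=2r),\\
&\mu_1\ge\sigma_1\ge\mu_2\ge\dots\ge\mu_r\ge|\sigma_r| &&(d=2r+1).
\end{aligned}\tag{3}$$

Call this set of weights $\Gamma$, and write $\mu=(n,\lambda)$ with $n=\mu_1$. Then $n=\sigma_1,\sigma_1+1,\dots$, while $\lambda$ runs over a finite rectangular box $\Lambda$. The same rule gives $S=\bigoplus_{\lambda\in\Lambda}S_\lambda$ under $\mathrm{Spin}(d-2)$. So $\Lambda$ is the set of *helicities* of the particle.

Two weights are *neighbours* if they differ by a unit coordinate vector $\pm\varepsilon_i$. The distance on $\Gamma$, and on $\Lambda$, is $\rho(\mu,\mu')=\sum_i|\mu_i-\mu_i'|$. For $d=4$ and $V_\mu=(A,B)$ we have $n=A+B\ge s$ and $\lambda=A-B\in\{-s,\dots,s\}$. The overall sign of the helicity is a convention.

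Fix isometric intertwiners $\iota_\mu:S\to V_\mu$. Let $L_p$ be a Lorentz transformation with $L_pe=p/m$. The standard field $\Phi_\mu$ has the wave functions

$$\Phi_\mu(x)=e^{-ipx}L_p\,\iota_\mu v,\qquad v\in S. \tag{4}$$

The wave function of any covariant field at rest is an intertwiner of the rotation group. Hence, after we drop identically vanishing fields, every multiplet has the form

$$X_g=w_g(m)\,\Phi_{\mu_g},\qquad \mu_g=(n_g,\lambda_g)\in\Gamma. \tag{5}$$

This includes all redefinitions with derivatives. The components of the $\Phi_\mu$ are linearly independent, because they carry inequivalent irreducible representations.

The product $V\otimes V_\mu$ is multiplicity free. It contains the $V_{\mu\pm\varepsilon_i}$ with dominant weights and, for odd $d$, possibly $V_\mu$. Decomposing the intertwiner $v\mapsto e\otimes\iota_\mu v$, and then applying $L_p$, we get

$$e\otimes\iota_\mu v=\sum_{\mu'\in\Gamma}C_{\mu\mu'}\iota_{\mu'}v,\qquad
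P\otimes\Phi_\mu=m\sum_{\mu'\in\Gamma}C_{\mu\mu'}\Phi_{\mu'}. \tag{6}$$

The covariant maps $C_{\mu\mu'}:V_{\mu'}\to V\otimes V_\mu$ do not depend on $m$. Each is zero or injective, and for fixed $\mu$ their images lie in different summands.

We need to know that $C_{\mu\mu'}\ne0$ for neighbours. For symmetric tensors this can be read from Ref. [10]. The following general argument uses Casimir operators, in the spirit of Ref. [16].

The quadratic Casimir of $so(d)$ has the value $c_d(\mu)=\sum_i\mu_i(\mu_i+d-2i)$. Take an orthonormal basis with $e_d=e$, and consider $\Omega=-\sum_{a<b}L_{ab}\otimes L_{ab}$ on $V\otimes V_\mu$. On the summand $V_{\mu'}$,

$$\Omega+\tfrac{d-1}2=\tfrac12\,[c_d(\mu')-c_d(\mu)]. \tag{7}$$

For the step from $\mu$ to $\mu+\varepsilon_i$ this number is $\xi=\mu_i+\frac{d+1}2-i$. For the reverse step it is $-\xi$.

Write $V=V'\oplus\mathbb Ce$ and $\Omega=\Omega'+\Omega''$, where $\Omega'$ contains the terms with $a,b<d$. Then $\Omega'$ preserves $V'\otimes V_\mu$, while $\Omega''$ maps it into $e\otimes V_\mu$.

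Suppose that $C_{\mu\mu'}=0$ for two neighbours in $\Gamma$. The copy of $S$ inside $V_{\mu'}$ is then orthogonal to $e\otimes\iota_\mu S$, which is the only copy of $S$ in $e\otimes V_\mu$. So it lies in $V'\otimes V_\mu$. Its vectors are eigenvectors of $\Omega$, so they are annihilated by $\Omega''$ and are eigenvectors of $\Omega'$ with the same eigenvalue.

On vectors of type $S$ in $V'\otimes V_\mu$, the eigenvalues of $\Omega'+\frac{d-1}2$ are $\frac12[c_{d-1}(\sigma)-c_{d-1}(\sigma')+1]$, with $\sigma'=\sigma\mp\varepsilon_j$ or $\sigma'=\sigma$. These numbers are

$$\pm y_j\quad\text{and}\quad\tfrac12,\qquad\text{where } y_j=\sigma_j+\tfrac{d-1}2-j .$$

Both ends of the step obey (3). This gives $|y_j|\ge|\xi|+1$ for $j<i$ and $|y_j|\le|\xi|-1$ for $j\ge i$. So $C_{\mu\mu'}=0$ forces the number (7) to equal $\frac12$. Since (7) changes sign with the direction of the step, $C_{\mu\mu'}$ and $C_{\mu'\mu}$ cannot both vanish.

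Finally, let $Q_a:V_\mu\to V_{\mu'}$ be the non-zero vector operator, which is unique up to a factor. Its adjoint is the vector operator in the opposite direction. The condition $C_{\mu\mu'}=0$ means $\iota_{\mu'}^\dagger Q_d\,\iota_\mu=0$, and $C_{\mu'\mu}=0$ is the adjoint condition. So neither map can vanish alone. We conclude that

$$C_{\mu\mu'}\ \text{is injective for all neighbours }\mu,\mu'\in\Gamma. \tag{8}$$

## 4. Normalization. Classification of the Limits.

For any positive numbers $N_\mu$, the fields $Y_\mu=N_\mu\Phi_\mu$ obey

$$P\otimes Y_\mu=\sum_{\mu'}t_{\mu\mu'}C_{\mu\mu'}Y_{\mu'},\qquad t_{\mu\mu'}=m\,\frac{N_\mu}{N_{\mu'}}. \tag{9}$$

Given the multiplet (5) and $0<m<1$, we choose

$$N_\mu=\max_g\,|w_g|\,m^{\rho(\mu_g,\mu)}. \tag{10}$$

The triangle inequality gives $0<t_{\mu\mu'}\le1$. Also $X_g=z_gY_{\mu_g}$ with $|z_g|\le1$. With $n_0=\max_gn_g$ we have

$$t_{(n,\lambda),(n+1,\lambda)}=1\qquad(n\ge n_0). \tag{11}$$

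By the diagonal argument, every sequence $m\to0$ has a subsequence along which all $t_{\mu\mu'}$ and $z_g$ converge. Denote the limits by $t^0_{\mu\mu'}$ and $z_g^0$. Note that $t^0_{\mu\mu}=0$. We now work along this subsequence.

*The limit exists.* Let $\mathcal E$ be the span of the components of the $Y_\mu$, regarded as independent symbols. Substituting $X_g=z_gY_{\mu_g}$ and removing derivatives by (9) defines a covariant map $\pi_m:\mathcal F\to\mathcal E$ with kernel $I_m$. Expressions of bounded order are mapped into a fixed finite-dimensional subspace, with matrix elements polynomial in $t$ and $z$. So $\pi_m$ converges to the map $\pi_0$ built from $t^0$ and $z^0$.

The map $\pi_0$ is onto. To see this, fix $\mu$ and take a $g$ that attains the maximum (10) for infinitely many $m$. For these $m$, the product of $|z_g|$ and of the $t$'s along a shortest path from $\mu_g$ to $\mu$ equals 1. No factor exceeds 1, so each equals 1, and so does its limit. By (8), every component of $Y_\mu$ is then the image of a derivative of $X_g$.

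Every limit equation lies in $\ker\pi_0$ by continuity. Conversely, let $\pi_0q=0$. All $\pi_mq$ lie in a finite sum $\mathcal E'$ of Lorentz types. By complete reducibility, there is a Lorentz-invariant subspace $\mathcal F'\subset\mathcal F$ which $\pi_0$ maps isomorphically onto $\mathcal E'$. Each type occurs once in $\mathcal E$, so $\pi_m$ also maps $\mathcal F'$ into $\mathcal E'$. This restriction is invertible for small $m$, and

$$q_m=q-(\pi_m|_{\mathcal F'})^{-1}\pi_mq$$

lies in $I_m$, has bounded order and tends to $q$.

The same reasoning applies to every further subsequence. So the limit exists, $I_0=\ker\pi_0$, and the limit is equivalent to the system (9) with coefficients $t^0$.

*Normal form.* Draw an arrow $\mu\to\mu'$ when $t^0_{\mu\mu'}\ne0$. Since $t_{\mu\mu'}t_{\mu'\mu}=m^2$, a pair of neighbours carries at most one arrow. In the undirected graph formed by the arrows, choose a spanning forest that contains all the edges (11).

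Multiply the $N_\mu$ by positive factors so that $t=1$ on every arrow of the forest, for every $m$ in the sequence. Each factor is a finite product of the coefficients of arrows and their inverses, so it has a finite non-zero limit. The limit system is therefore replaced by an equivalent one with the same arrows.

Any other arrow closes a cycle with the forest. Multiplying the ratios $N_\mu/N_{\mu'}$ around this cycle shows that its coefficient is $m^j$ for a fixed integer $j$. The limit is finite and non-zero, so $j=0$. Thus $t=1$ on all arrows.

The remaining coefficients tend to zero. By (11), only finitely many different functions of $m$ occur among them. So there is a value $m_*<1$ at which all of them are less than 1. Put $h(\mu)=\log N_\mu(m_*)/\log m_*$. Then $t_{\mu\mu'}(m_*)=m_*^{\,1+h(\mu)-h(\mu')}$, and therefore

$$|h(\mu)-h(\mu')|\le1\ \text{ for neighbours},\qquad h(n+1,\lambda)=h(n,\lambda)+1\ \text{ for } n\ge n_0. \tag{12}$$

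We call any real function on $\Gamma$ that obeys (12), for some $n_0$, a *height function*. Its *arrows* are the steps $\mu\to\mu'$ between neighbours with $h(\mu')=h(\mu)+1$. For the function just constructed they are the arrows drawn above. The limit system has become

$$P\otimes Y_\mu=\sum_{\mu\to\mu'}C_{\mu\mu'}Y_{\mu'},\qquad\mu\in\Gamma. \tag{13}$$

*Every height function occurs.* If $w_g=m^{\nu_g}$ with real $\nu_g$, then (10) gives $N_\mu=m^{h(\mu)}$ with

$$h(\mu)=\min_g\,[\nu_g+\rho(\mu_g,\mu)]. \tag{14}$$

In this case all coefficients converge without passing to a subsequence, and the limit is (13). A given height function $h$ is reproduced by (14) from the finite multiplet $m^{h(\mu)}\Phi_\mu$ with $n\le n_0$.

*Different arrows give different limits.* By Schur's lemma, an equivalence between two systems (13) multiplies each $Y_\mu$ by a non-zero constant. By (8), it can neither create nor remove an arrow.

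We have proved the following.

**Theorem 1.** *For any multiplet, every sequence $m\to0$ has a subsequence along which the massless limit exists. Every massless limit is equivalent to the system (13) of a height function, and every height function occurs. Two limits are equivalent if and only if they have the same arrows. For normalization by powers of $m$, the limit exists and its height function is (14).*

For fixed $n_0$, the height functions modulo constants form a convex polytope. The arrows record which inequalities in (12) are saturated. So the limits correspond to the faces of these polytopes, each polytope counting as a face of itself. Logarithms and other exotic normalizations give nothing new.

## 5. Plane Waves, Helicity and Dynamical Invariants.

The equation $P^2X_g=0$ holds in every limit, so plane waves have null momentum. We now solve (13) at a non-zero null momentum. The answer depends only on the function

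$$\eta(\lambda)=h(n,\lambda)-n\qquad(n\ge n_0). \tag{15}$$

It obeys $|\eta(\lambda)-\eta(\lambda')|\le\rho(\lambda,\lambda')$. Every such function on $\Lambda$ occurs, since $h=\eta+n$ is a height function. We write $\lambda\to\lambda'$ for neighbours with $\eta(\lambda')=\eta(\lambda)+1$.

Let $f$ be a unit spatial vector, and put $k=(e+f)/2$ and $\bar k=(e-f)/2$. Let $K$ be the boost generator with $Kk=k$ and $K\bar k=-\bar k$. The rotations that mix $f$ with the transverse directions are generated by

$$R_i=T_i^++T_i^-,\qquad [K,T_i^\pm]=\pm T_i^\pm .$$

The little group of $k$ is generated by $\mathrm{Spin}(d-2)$ and the null rotations $T_i^+$.

We use the following standard facts of highest-weight theory. The largest eigenvalue of $K$ in $V_{(n,\lambda)}$ is $n$. Its eigenspace, the *top space*, is irreducible of type $\lambda$ under $\mathrm{Spin}(d-2)$. It is the common kernel of the $T_i^+$, and it generates $V_{(n,\lambda)}$ under the $T_i^-$. Below, a subscript $j$ denotes the component with $K=j$. Three properties of the intertwiners follow.

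(a) *If $v\in S_{\lambda'}$, then $(\iota_{(n,\lambda)}v)_j=0$ for $j>n-\rho(\lambda,\lambda')$.* Indeed, the $T_i^-$ form a vector of $\mathrm{Spin}(d-2)$. Each application lowers $K$ by one and moves the helicity by at most one step.

(b) *If $0\ne v\in S_\lambda$, then $(\iota_{(n,\lambda)}v)_n\ne0$.* Let $j$ be the largest eigenvalue that occurs in $\iota_{(n,\lambda)}S$. For every $u\in S$ we have $T_i^+(\iota u)_j=(\iota R_iu)_{j+1}=0$, so $j=n$. By (a), only $S_\lambda$ contributes to the top space. Schur's lemma finishes the proof.

(c) *For neighbours $\lambda,\lambda'$, the block $R_i^{\lambda'\lambda}:S_\lambda\to S_{\lambda'}$ is non-zero for some $i$.* Take $0\ne v\in S_\lambda$. By (6) and (8), $\iota_{(n,\lambda)}v$ is a covariant projection of $(k+\bar k)\otimes\iota_{(n,\lambda')}v$. By (b) it has a component with $K=n$. Hence $(\iota_{(n,\lambda')}v)_{n-1}\neq0$. This vector is not in the top space, so $(\iota_{(n,\lambda')}R_iv)_n=T_i^+(\iota_{(n,\lambda')}v)_{n-1}$ is non-zero for some $i$. By (a), $R_iv$ has a component in $S_{\lambda'}$.

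Let $U$ be the space of solutions of (13) with $P=k$. The massive momentum $p_m=m\cdot m^{-K}e=k+m^2\bar k$ tends to $k$. For $v\in S_\lambda$, take the massive plane wave

$$Y^{(m)}_\mu[v]=m^{h(\mu)-\eta(\lambda)}\,m^{-K}\iota_\mu v. \tag{16}$$

Let $\mu=(n,\lambda')$. The quantity $h(n,\lambda')-n$ does not increase with $n$, so it is at least $\eta(\lambda')$. By (a), every power of $m$ in (16) is then at least $\eta(\lambda')+\rho(\lambda,\lambda')-\eta(\lambda)\ge0$. So (16) converges to an element $Y[v]\in U$. By (a) and (b), for $v\neq0$ the top component of $Y_{(n_0,\lambda')}[v]$ is non-zero exactly when $\lambda'=\lambda$. Hence $v\mapsto Y[v]$ extends to an injection of $S$ into $U$.

There are no other solutions. The function $\ell=h-n$ takes finitely many values. It is constant along the arrows that raise $n$, and it increases along all other arrows. Given a non-zero solution, choose $\mu=(n,\lambda)$ with $Y_\mu\ne0$ and $\ell(\mu)$ maximal. Equation (13) then reduces to

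$$k\otimes Y_{(n,\lambda)}=C\,Y_{(n+1,\lambda)}. \tag{17}$$

The left side is non-zero, so the raising arrow is present and $Y_{(n+1,\lambda)}\ne0$, with the same $\ell$. If $n<n_0$, we repeat this step up to $n_0$. If $n>n_0$, then $Y_{(n,\lambda)}$ is a derivative of $Y_{(n_0,\lambda)}$, which is therefore non-zero and has the same $\ell$. So we may take $n=n_0$.

By (7), $\Omega=n$ on the right side of (17). The part of $\Omega(k\otimes Y)$ along $k$ is $k\otimes KY$. Hence $Y_{(n_0,\lambda)}$ lies in the top space. Thus a solution is determined by the top components of the fields $Y_{(n_0,\lambda)}$, and $\dim U\le\dim S$. The map $v\mapsto Y[v]$ is an isomorphism.

To find the action of the little group, apply the identity $(T_i^++m^2T_i^-)\,m^{-K}=m\cdot m^{-K}R_i$ to (16). For $v\in S_\lambda$ it gives

$$(T_i^++m^2T_i^-)\,Y^{(m)}[v]=\sum_{\lambda'}m^{1+\eta(\lambda')-\eta(\lambda)}\,Y^{(m)}[R_i^{\lambda'\lambda}v].$$

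In the limit,

$$T_i^+\,Y[v]=\sum_{\lambda'\to\lambda}Y[R_i^{\lambda'\lambda}v]. \tag{18}$$

This generalizes the shift of a photon polarization by a multiple of $k$. As for the photon, we call the span of the images of the $T_i^+$ the *gauge modes*. We call the helicities in the quotient *physical*. By (c) and (18), the gauge modes are exactly the helicities from which an arrow starts.

An invariant scalar product of wave packets, diagonal in the momentum, is a Hermitian form $B$ on $U$ invariant under the little group. We do not assume that it is positive. By Schur's lemma it is a real multiple $b_\lambda$ of the standard product on each $S_\lambda$. Let $\lambda'\to\lambda$, $v\in S_\lambda$ and $v'\in S_{\lambda'}$. Invariance requires

$$0=B(T_i^+Y[v],Y[v'])+B(Y[v],T_i^+Y[v'])=b_{\lambda'}\langle R_i^{\lambda'\lambda}v,v'\rangle .$$

So $b_{\lambda'}=0$ by (c). Conversely, any choice of the $b_\lambda$ that vanishes on the gauge modes is invariant. The gauge modes therefore drop out of the norm, and out of the energy-momentum and angular momentum computed with it.

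Finally, let $\Lambda_0\subset\Lambda$ be non-empty and put $\eta(\lambda)=-\rho(\lambda,\Lambda_0)$. An arrow starts from every point outside $\Lambda_0$, and from no point of $\Lambda_0$. We have proved the following.

**Theorem 2.** *At a non-zero null momentum, every massless limit has each helicity of the massive particle exactly once, and the null rotations act by (18). The physical helicities are those from which no arrow of $\eta$ starts. The invariant Hermitian forms have arbitrary real weights on these helicities and vanish on the others. Every non-empty subset of $\Lambda$ is the set of physical helicities of some limit.*

The decoupled limit of Refs. [6–8] corresponds to the case without arrows on $\Lambda$. It is the only case in which $U$ has a non-degenerate invariant form, even an indefinite one. The replacement $\eta\to-\eta$ reverses all arrows on $\Lambda$. It extends the complementarity of the photon and the notoph to every spin.

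By (18), the inequivalent representations $U$ correspond to the arrow patterns on $\Lambda$. For a symmetric tensor of rank $s$ in $d\ge5$, the box is a chain of $s$ edges, and there are $3^s$ patterns.

For the hook $\sigma=(2,1,0,\dots)$ in $d\ge7$, the box is a square. The four increments of $\eta$ around it lie in $[-1,1]$ and sum to zero, so they fill an octahedron. Its faces give $6+12+8+1=27$ patterns. The eight triangular faces have a single arrow each, as for the increments $(1,-\frac12,-\frac12,0)$. These eight limits cannot be reached with integer powers of $m$.

## 6. The Bargmann–Wigner Equations. Photon, Notoph, Graviton and Notivarg.

Let $d=4$ and $s>0$. In the Weyl representation, a symmetric multispinor of rank $2s$ splits into parts $\psi_\lambda$ with $s+\lambda$ undotted and $s-\lambda$ dotted indices. Let $D$ and $\bar D$ be the two blocks of $i\gamma^a\partial_a$. The block $D$ turns an undotted index into a dotted one, and $\bar D$ does the reverse. The Bargmann–Wigner equations are

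$$D\psi_\lambda=m\psi_{\lambda-1},\qquad \bar D\psi_{\lambda-1}=m\psi_\lambda,\qquad \lambda=-s+1,\dots,s. \tag{19}$$

Each block acts on one index, and no symmetrization is performed.

For a particle at rest, (19) says that all $\psi_\lambda$ equal one totally symmetric $SU(2)$ spinor. So there are $2s+1$ solutions, and we may take $\psi_\lambda=\Phi_{(s,\lambda)}$.

In particular, the standard spin-2 system has non-zero solutions, contrary to the statement in Section 5 of Ref. [3]. Its part $\psi_0$ is a symmetric traceless tensor. By (6) it is divergence free, because the vector representation is not in $\Gamma$. It is the Fierz–Pauli field. The additional matrices $\gamma^5\sigma^{ab}$ used in Ref. [3] are linear combinations of the $\sigma^{ab}$, so they introduce no new components of the multispinor.

This multiplet has $n_0=s$. By Section 4, every normalization of the $\psi_\lambda$ therefore leads to a height function $h=\eta+n$. The box is a chain of $2s$ edges, and the increments of $\eta$ along them are independent. Each edge carries an arrow in either direction, or none.

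After we replace $\psi_\lambda$ by the field $m^{\eta(\lambda)}\psi_\lambda$, the equations (19) tend to

$$D\psi_\lambda=\alpha_\lambda\psi_{\lambda-1},\qquad \bar D\psi_{\lambda-1}=\beta_\lambda\psi_\lambda. \tag{20}$$

Here $(\alpha_\lambda,\beta_\lambda)$ is $(1,0)$ if $\lambda\to\lambda-1$, it is $(0,1)$ if $\lambda-1\to\lambda$, and it is $(0,0)$ otherwise.

No limit equation is missing from (20). Modulo terms of lower order, (20) says that the contraction of a spinor index of $\partial$ with any index of $\psi_\lambda$ vanishes. So the $j$-th derivative of $\psi_\lambda$ is, modulo lower orders, symmetric in all undotted indices and in all dotted indices. (For $\lambda=\pm s$ one of the two symmetries follows from the other, because derivatives commute.) This derivative has the single type $(s+j,\lambda)$. The quotient of $\mathcal F$ by the consequences of (20) thus contains only types in $\Gamma$, each at most once. It maps onto $\mathcal F/I_0$, which contains each of them. So the two spaces coincide.

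Parity sends $\lambda$ to $-\lambda$. It pairs the edges, and for half-integer $s$ it forbids an arrow on the middle edge. We obtain the following.

**Theorem 3.** *Under arbitrary normalizations of their Lorentz components, the Bargmann–Wigner equations of spin $s>0$ have exactly $3^{2s}$ inequivalent massless limits. They are the first-order systems (20). Exactly $3^{\lfloor s\rfloor}$ of them conserve parity. The plane waves of any massless limit of any spin-$s$ multiplet carry the same little-group representation as those of exactly one system (20).*

For $s=1$ there are nine limits, and the three that conserve parity are those of Section 2. For $s=2$ there are 81. The nine that conserve parity are:

| $\eta(0),\ \eta(\pm1),\ \eta(\pm2)$ | Physical helicities | Content |
|---|---|---|
| 0, 1, 2 | $\pm2$ | graviton |
| 2, 1, 0 | $0$ | notivarg |
| 0, 1, 0 | $\pm1$ | vector |
| 1, 0, 1 | $0,\pm2$ | scalar–tensor |
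| 0, 0, 1 | $0,\pm2$ | scalar–tensor |
| 1, 0, 0 | $0,\pm2$ | scalar–tensor |
| 1, 1, 0 | $0,\pm1$ | scalar–vector |
| 0, 1, 1 | $\pm1,\pm2$ | vector–tensor |
| 0, 0, 0 | $0,\pm1,\pm2$ | decoupled limit |

In the first row, $\psi_0$ obeys the linearized vacuum Einstein equations in the transverse traceless gauge, and $\psi_{\pm2}$ form its Weyl tensor. In the second row the roles are exchanged, and the tensor with Weyl symmetry is the potential. For every integer spin, $\eta=-|\lambda|$ gives a notoph, whose only physical helicity is 0.

## 7. Quantized Fields.

Convergence of the equations does not imply convergence of the field operators. We now compare the two.

Put $u_\mu(p)=L_p\iota_\mu$. The two-point function of $\Phi_\mu$ and $\Phi^\dagger_{\mu'}$ is the integral of $u_\mu u_{\mu'}^\dagger e^{-ip(x-y)}$ with the measure $d^{d-1}p/2E_p$, up to a constant. Take the pure boost $L_p=[(E_p+|\mathbf p|)/m]^K$, with $f$ along $\mathbf p$. Then

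$$\|m^nu_{(n,\lambda)}(p)\|\le(E_p+|\mathbf p|)^n,\qquad m^nu_{(n,\lambda)}(p)\,v\to(2|\mathbf p|)^n(\iota_{(n,\lambda)}v)_n . \tag{21}$$

By dominated convergence, the smeared two-point functions of the fields $m^n\Phi_{(n,\lambda)}$ converge. By (a) and (b), each limit field is non-zero and carries only the helicity $\lambda$. For $d=4$ this is Weinberg's rule [5].

For a multiplet with $w_g=m^{\nu_g}$, formula (14) gives

$$\eta(\lambda)=\min_g\,[\nu_g-n_g+\rho(\lambda_g,\lambda)].$$

Hence its two-point functions have finite limits, not all zero, exactly when $\min\eta=0$. The helicities that survive in them are the minima of $\eta$.

This explains the longitudinal limit of the 4-potential found in Ref. [3]. For the vector field alone, $\eta=|\lambda|+\text{const}$. The limit equations describe the photon. The finite operator limit keeps only $\lambda=0$, which is the gauge mode of those equations.

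## 8. Conclusions

We have classified the massless limits of the covariant wave equations of a free massive particle, for every spin and every $d\ge4$. A limit is fixed by the arrows of a height function. For power normalizations this function is given by (14), and the physical helicities can be read from its arrows. The photon, the notoph, the graviton, the notivarg and the decoupled limit are particular cases.

The classification concerns complete on-shell systems. Setting $m=0$ in a particular Lagrangian may lose constraints and enlarge the gauge group. For example, the dual spin-2 model of Ref. [17] has no propagating modes at $m=0$, whereas the complete equations of its tensor tend to the row $(1,0,1)$ of our table. We have not determined which limits admit local actions or consistent interactions.

## References

1. V. I. Ogievetskiĭ and I. V. Polubarinov, Sov. J. Nucl. Phys. **4** (1967) 156; M. Kalb and P. Ramond, Phys. Rev. D **9** (1974) 2273.
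2. S. Deser, W. Siegel and P. K. Townsend, Nucl. Phys. B **184** (1981) 333; W. Tybor, Acta Phys. Polon. B **18** (1987) 69.
3. V. V. Dvoeglazov, arXiv:1511.06914.
4. V. Bargmann and E. P. Wigner, Proc. Nat. Acad. Sci. **34** (1948) 211.
5. S. Weinberg, Phys. Rev. **134** (1964) B882; *The Quantum Theory of Fields*, Vol. I (Cambridge, 1995), Ch. 5.
6. Yu. M. Zinoviev, arXiv:hep-th/0211233; arXiv:2604.18114.
7. J. Mund, K.-H. Rehren and B. Schroer, arXiv:1703.04407.
8. K. Nguyen, arXiv:2609.11364.
9. N. Boulanger, C. Iazeolla and P. Sundell, arXiv:0812.3615.
10. D. S. Ponomarev and M. A. Vasiliev, arXiv:1001.0062.
11. M. de Montigny, J. Niederle and A. G. Nikitin, arXiv:math-ph/0604002.
12. J. Bernstein, N. Higson and E. Subag, arXiv:1610.03435.
13. W. Plesken, Lecture Notes in Math. **1026** (Springer, 1983); Y. El Maazouz, M. A. Hahn, G. Nebe, M. Stanojkovski and B. Sturmfels, arXiv:2107.00503.
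14. J. Gordon and F. Petrov, arXiv:1608.06848.
15. R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants* (Springer, 2009), Ch. 8.
16. A. J. Bracken and H. S. Green, J. Math. Phys. **12** (1971) 2099.
17. T. L. Curtright and P. G. O. Freund, Nucl. Phys. B **172** (1980) 413.
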